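# Monotonicity of infinite clusters: true on trees, false on lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons, Peled and Schramm, and later Broman, asked whether a Galton–Watson tree or a percolation cluster, conditioned to be infinite, increases stochastically with its parameter. For trees we prove that it does, up to rooted embedding, for every exponential family of offspring laws. This settles percolation on all regular trees. We also determine exactly when the coupling can be an inclusion of plane trees. On $\mathbb Z^d$ the answer is negative. No inclusion coupling exists for slightly supercritical bond percolation on $\mathbb Z^2$, or on explicit parameter intervals for bond percolation in high dimensions and site percolation in every dimension $d\ge3$. For site percolation in high dimensions, even rooted embedding fails.

## 1. Introduction

Lyons, Peled and Schramm [LPS, §6] asked whether the cluster of the root, conditioned to be infinite, increases stochastically in $p$. They asked this for regular trees, and for bond or site percolation on transitive graphs, especially $\mathbb Z^d$. Broman singled out bond percolation on $\mathbb Z^d$ [B1, Open Problem 4.3], and asked for a characterization of the offspring families with this property [B2].

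Two orders are relevant. For rooted graphs, $H\subseteq H'$ means inclusion as subgraphs of a fixed ambient graph. The weaker relation $H\preceq H'$ means that there is a root-preserving isomorphism from $H$ to a subgraph of $H'$. We use the same symbols for laws when some coupling satisfies the relation almost surely. Plane trees are subtrees of the Ulam–Harris tree, a vertex $v$ with $k$ children having children $v1,\dots,vk$.

**Previous results.** Monotonicity was known in three cases:

- Poisson offspring, for $\preceq$ [LPS];
- percolation on the binary and ternary trees [B1];
- geometric offspring, for inclusion of plane trees [B2].

All three proofs use the Luczak–Winkler coupling of trees conditioned on their size [LW], which does not exist for general offspring laws [J]. Fleurat [F] extended that coupling to log-concave laws and asked whether the results on infinite trees also extend. I know of no earlier answer for $\mathbb Z^d$. The closest result is that monotonicity can fail on one-dimensional periodic graphs conditioned on the null event of a bi-infinite open path [AH].

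### Results for trees

Fix weights $w_k\ge0$ with $w_0>0$, and put
$$\varphi(t)=\sum_k w_kt^k,\qquad \mu_t(k)=w_kt^k/\varphi(t).$$
Call $t$ *supercritical* if $\varphi(t)<\infty$ and $\mu_t$ has mean greater than one. Let $Y_t$ be the law of the plane Galton–Watson tree with offspring law $\mu_t$, conditioned to be infinite.

**Theorem 1.** For every weight sequence and all supercritical $t_1<t_2$, we have $Y_{t_1}\preceq Y_{t_2}$.

For inclusion, the first two generations decide the question. Let $F_m(t)$ be the $Y_t$-probability that none of the first $m$ children of the root has a child.

**Theorem 2.** For supercritical $t_1<t_2$,
$$Y_{t_1}\subseteq Y_{t_2}\quad\Longleftrightarrow\quad F_m(t_2)\le F_m(t_1)\ \text{ for all }m\ge1.$$
The condition always holds if $(w_k)$ is log-concave without internal zeros. It fails for $\varphi(t)=1+20t+t^3$, $t_1=1$, $t_2=2$.

For Bernoulli percolation with $p>p_c$, let $\mathcal C_p$ be the law of the open cluster $C$ of the root $o$, conditioned to be infinite.

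**Corollary 3.** On the $d$-ary tree and on the $(d+1)$-regular tree, for every $d\ge2$, we have $\mathcal C_{p_1}\subseteq\mathcal C_{p_2}$ whenever $1/d<p_1<p_2\le1$.

### Results for lattices

For bond percolation on $\mathbb Z^2$, let $\mathcal C_{1/2}=\lim_{p\downarrow1/2}\mathcal C_p$ be Kesten's incipient infinite cluster [K1].

**Theorem 4.** For bond percolation on $\mathbb Z^2$ there is $\varepsilon>0$ such that $\mathcal C_{p_1}\not\subseteq\mathcal C_{p_2}$ whenever $\frac12\le p_1<p_2\le\frac12+\varepsilon$.

**Theorem 5.** Consider nearest-neighbour percolation on $\mathbb Z^d$, $d\ge3$.

(a) For bond percolation, $\mathcal C_{p_1}\not\subseteq\mathcal C_{p_2}$ whenever $p_c<p_1<p_2\le1/d$.

(b) For site percolation, $\mathcal C_{p_1}\not\subseteq\mathcal C_{p_2}$ whenever $p_c<p_1<p_2\le1/2$.

(c) For site percolation and all sufficiently large $d$, $\mathcal C_{1/10}\not\preceq\mathcal C_{1/2}$.

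The interval in (b) is nonempty for every $d\ge3$, since $p_c^{\rm site}(\mathbb Z^3)<1/2$ [CR]. For both models $2dp_c\to1$ [K2], so (a) is not vacuous and $1/10$ is supercritical when $d$ is large. The explicit bounds of [JL] and [FH] give $p_c^{\rm bond}<1/d$ for $d\ge6$.

For $d=3,4,5$, simulations give $p_c^{\rm bond}\approx0.249,\ 0.160,\ 0.118$, but I know no proof that $p_c^{\rm bond}<1/d$. In these three dimensions the bond counterexample is conditional on that inequality. Site percolation on $\mathbb Z^2$, and bond percolation under $\preceq$ or under inclusion of vertex sets alone, are not settled here.

## 2. Trees

We use Strassen's theorem freely: for a closed preorder, a monotone coupling exists if and only if the probabilities of all increasing events are ordered.

Call a real sequence *rising* if no positive term is followed later by a negative term. A rising sequence with sum zero has nonnegative tail sums.

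Let $P_s$ be the unconditioned Galton–Watson law with offspring law $\mu_s$. For supercritical $t$ with extinction probability $q$, put $b=tq$ and $a=t-b$. The fixed-point equation for $q$ reads
$$z:=t/\varphi(t)=b/\varphi(b).$$
Conditioned on extinction, the tree has law $X=P_b$. Thus $P_t=qX+(1-q)Y_t$.

Fix supercritical $t_1<t_2$, and index all these objects by $1,2$. The function $\varphi(s)/s$ is strictly convex and increases at supercritical parameters. Hence
$$b_2<b_1<t_1<t_2,\qquad \rho:=z_2/z_1<1.$$
Put
$$\kappa=\frac{\varphi(b_2)}{\varphi(b_1)}=\frac{\mu_{b_1}(0)}{\mu_{b_2}(0)},\qquad c=\kappa b_1=b_2/\rho.$$

### 2.1 Finite subtrees

Finite subtrees become smaller as $t$ increases. Following [LPS], we compensate by making some of them infinite. The next lemma does this without conditioning on size.

**Lemma 6.** $X_1\subseteq\kappa X_2+(1-\kappa)Y_2$, and $X_2\subseteq Y_2$.

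*Proof.* We have $q_2=\varphi(b_2)/\varphi(t_2)<\kappa<1$. So the mixture equals $\lambda P_{t_2}+(1-\lambda)P_{b_2}$, where $\lambda=(1-\kappa)/(1-q_2)\in(0,1)$.

Its root degree has law $\nu=\lambda\mu_{t_2}+(1-\lambda)\mu_{b_2}$, and $\nu(0)=\kappa\mu_{b_2}(0)=\mu_{b_1}(0)$. The ratio $\nu(k)/\mu_{b_1}(k)$ is a positive combination of two exponentials. It is therefore convex, and it equals $1$ at $k=0$. Thus $\nu-\mu_{b_1}$ is rising, so $\nu$ dominates $\mu_{b_1}$.

Explore a tree drawn from the mixture in breadth-first order. If offspring numbers $k_1,\dots,k_n$ have been revealed and the exploration has not ended, then $\sum_i(k_i-1)\ge0$. Their likelihood ratio is
$$\prod_i\frac{\mu_{t_2}(k_i)}{\mu_{b_2}(k_i)}=(t_2/b_2)^{\sum_i(k_i-1)}\ge1.$$
So the posterior weight of $P_{t_2}$ is always at least $\lambda$. Since $\mu_{t_2}$ dominates $\mu_{b_2}$, the conditional law of the next offspring number dominates $\nu$, and hence $\mu_{b_1}$.

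Generate these offspring numbers as quantiles of independent uniform variables indexed by Ulam–Harris vertices. The $\mu_{b_1}$-quantiles of the same variables generate a subtree with law $X_1$.

For the second assertion, apply $X_2\subseteq P_{t_2}=q_2X_2+(1-q_2)Y_2$ to increasing events. ∎

### 2.2 Reduction to words

An infinite tree with root degree $k$ determines a nonzero word $\sigma\in\{0,1\}^k$, with $\sigma_l=1$ if the subtree of the $l$th child is infinite. Under $Y_i$, a word of length $k$ with $j\ge1$ ones has probability
$$\pi_i(\sigma)=z_iw_k\,a_i^{j-1}b_i^{k-j}. \tag{1}$$
Given the word, the subtrees are independent, with law $X_i$ at zeros and $Y_i$ at ones. We write this as $Y_i=\Phi(\pi_i;X_i,Y_i)$.

Obtain $\tilde\pi$ from $\pi_1$ by changing each zero to a one independently with probability $1-\kappa$. Then
$$\tilde\pi(\sigma)=z_1w_k\,c^{k-j}\,\frac{(t_1-c)^j-(b_1-c)^j}{a_1}=\rho^{-k}g_j\,\pi_2(\sigma), \tag{2}$$
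where
$$g_j=\frac{u^j-v^j}{u-v},\qquad u=\frac{\rho t_1-b_2}{a_2},\qquad v=\frac{\rho b_1-b_2}{a_2}.$$
Here $0<v<u<1$, so $g_j\to0$. Also $g_1=1$, and $(g_j)$ is log-concave because $g_j^2-g_{j-1}g_{j+1}=(uv)^{j-1}$.

For words with $\sigma$ no longer than $\sigma'$, write $\sigma\preceq\sigma'$ if $\sigma$ has no more ones than $\sigma'$. Write $\sigma\subseteq\sigma'$ if $\sigma_l\le\sigma'_l$ at every position $l$ of $\sigma$.

**Lemma 7.** If $\tilde\pi\preceq\pi_2$, then $Y_1\preceq Y_2$. If $\tilde\pi\subseteq\pi_2$, then $Y_1\subseteq Y_2$.

*Proof.* Work in either order, and suppose that $Y_1$ lies below $Y_2$ after truncation at height $n$. This is trivial for $n=0$. By Lemma 6, after truncation at height $n+1$, the law $Y_1$ lies below
$$\Phi\big(\pi_1;\kappa X_2+(1-\kappa)Y_2,Y_2\big)=\Phi(\tilde\pi;X_2,Y_2).$$
If $\sigma\preceq\sigma'$, the positions of $\sigma$ inject into those of $\sigma'$ with ones going to ones. If $\sigma\subseteq\sigma'$, the identity does this. Since $X_2\subseteq Y_2$, the displayed law lies below $\Phi(\pi_2;X_2,Y_2)=Y_2$.

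By induction we obtain a coupling for every height. These couplings are tight, and a subsequential limit is ordered at all heights. For $\preceq$, König's lemma then gives an embedding of the whole tree. ∎

Put $D=\pi_2-\tilde\pi$. The $D$-mass of the words of length $k$ beginning with $m$ zeros is $w_kG_m(k)$. Here $G_m(k)=0$ for $k\le m$, and for $k\ge m$,
$$G_m(k)=z_2b_2^m\,\frac{t_2^{k-m}-b_2^{k-m}}{a_2}-z_1c^m\,\frac{t_1^{k-m}-b_1^{k-m}}{a_1}.$$

**Lemma 8.** For $0\le m<m'$, the sequences $G_m$ and $G_m-G_{m'}$ are rising.

*Proof.* Suppose $(x_k)$ is rising, $r>0$, and $y_k=ry_{k-1}+x_k$ with $y_{-1}=0$. Then $y_k/r^k$ first decreases from zero and then increases, in the weak sense. So $(y_k)$ is rising. Applying this twice, it suffices to prove the lemma after applying the operator
$$\nabla f(k)=f(k)-(t_1+b_1)f(k-1)+t_1b_1f(k-2).$$

We have $\nabla G_m(k)=0$ for $k\le m$, and $\nabla G_m(m+1)=z_2b_2^m-z_1c^m<0$. For $k\ge m+2$,
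$$\nabla G_m(k)=\frac{z_2}{a_2}\Big[(t_2-t_1)(t_2-b_1)\,q_2^m\,t_2^{k-2}-(t_1-b_2)(b_1-b_2)\,b_2^{k-2}\Big].$$
So $\nabla G_m$ is rising, and once positive it stays positive. The sequence $\nabla(G_m-G_{m'})$ equals $\nabla G_m$ for $k\le m'$, exceeds it at $k=m'+1$, and is positive for $k\ge m'+2$. It is therefore rising too. ∎

Since $D$ has total mass zero, it follows that
$$\sum_{k\ge k_0}w_kG_0(k)\ge0\quad\text{for every }k_0. \tag{3}$$
In particular, the root degree under $Y_t$ increases stochastically in $t$.

### 2.3 Proof of Theorem 1

By log-concavity, $\{j\ge1:g_j>\rho^k\}$ is an interval $\{1,\dots,J(k)\}$, with $J$ nondecreasing. By (2), a word of length $k$ with $j$ ones has $D\le0$ if $j\le J(k)$, and $D\ge0$ otherwise.

A $\preceq$-increasing set of words has the form $U=\{j\ge h(k)\}$, with $h$ nonincreasing and possibly infinite. If $h(k)>J(k)$, words of length $k$ contribute at least $0$ to $D(U)$. If $h(k)\le J(k)$, only nonpositive terms are omitted, so they contribute at least $w_kG_0(k)$.

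The second case occurs either never or exactly for $k\ge k_0$, for some $k_0$. So $D(U)\ge0$ by (3), and Lemma 7 applies. ∎

### 2.4 Proof of Theorem 2

The event defining $F_m$ is decreasing for inclusion, which proves necessity.

For $t=t_i$, its probability is $\mu_{b_i}(0)^m$ times the $\pi_i$-probability of starting with $m$ zeros. Thus
$$F_m(t)=(w_0z)^m\,z\sum_{k\ge1}w_{k+m}\frac{t^k-b^k}{t-b},\qquad F_1(t)=\frac{(w_0z)^2}{tb}. \tag{4}$$
Since $\kappa=\mu_{b_1}(0)/\mu_{b_2}(0)$, the condition in the theorem is equivalent to
$$\sum_kw_kG_m(k)\le0\quad\text{for all }m\ge0, \tag{5}$$
the case $m=0$ being automatic. Assume (5).

**Step 1: $(g_j)$ is nonincreasing.** The condition for $m=1$ says $(\rho t_1)(\rho b_1)\le t_2b_2$. As $b_2<\rho t_1<t_2$, this gives
$$\rho t_1+\rho b_1\le\rho t_1+\frac{t_2b_2}{\rho t_1}\le t_2+b_2. \tag{6}$$
Hence $g_2=u+v\le1=g_1$, and log-concavity proves the claim.

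**Step 2: $\sum_kw_kG_{m_k}(k)\le0$ for every nondecreasing sequence of integers $m_k\ge0$.** By dominated convergence we may assume that the sequence is eventually constant. If it is not constant, let $m<m'$ be its two smallest values. They are taken on ranges $1\le k\le K$ and $K<k\le K'$, where $K'\le\infty$.

By Lemma 8, the sum as a function of $K\in[0,K']$ first decreases and then increases. So moving $K$ to one of the endpoints does not decrease the sum, and it removes one value from the sequence. Repeating this, we reach a constant sequence, to which (5) applies.

**Step 3: comparison with subcubes.** Let $B$ be a $\subseteq$-decreasing set of nonzero words. Let $B_k$ consist of its words of length $k$ together with the zero word, to which we give $D$-mass zero. Then $B_k$ is a decreasing subset of $\{0,1\}^k$, and deleting the last letter maps $B_{k+1}$ into $B_k$.

Let $\beta_k\in[q_2^k,1]$ be the probability of $B_k$ when letters are independently zero with probability $q_2$. The sequence $(\beta_k)$ is nonincreasing. Let $\psi$ be the piecewise linear interpolation of $m\mapsto q_2^m$, let $\xi$ be uniform on $(0,1)$, and put
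$$m_k=\lfloor\psi^{-1}(\beta_k)+\xi\rfloor.$$
Then $(m_k)$ is nondecreasing, $m_k\le k$, and $\mathbb E\,q_2^{m_k}=\beta_k$. We claim that
$$D(B_k)\le w_k\,\mathbb E\,G_{m_k}(k). \tag{7}$$

Fix $k$ and identify words with subsets of $[k]=\{1,\dots,k\}$. Let $n_j$ count the $j$-sets in $B_k$. For some $0\le s<k$ and $\lambda\in[0,1]$, the variable $k-m_k$ equals $s+1$ with probability $\lambda$, and $s$ otherwise. Put
$$N_j=\mathbb E\binom{k-m_k}{j}=\binom sj+\lambda\binom s{j-1}.$$

We show that $n_j>N_j$ implies $n_i\ge N_i$ for $1\le i<j$. If $j\ge s+1$, then $n_i\ge\binom ji\ge N_i$. If $j\le s$, we use the Kruskal–Katona theorem [Bo]: among families of $j$-sets of a given size, the initial colexicographic segment covers the fewest $i$-sets. The segment of size $n_j$ contains all $j$-subsets of $[s]$, and at least a fraction $\lambda$ of the $j$-subsets of $[s+1]$ containing $s+1$. It therefore covers all $i$-subsets of $[s]$. By double counting, it also covers at least a fraction $\lambda$ of the $i$-subsets of $[s+1]$ containing $s+1$. So again $n_i\ge N_i$.

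Consequently $(N_j-n_j)a_2^{j-1}b_2^{k-j}$, $j\ge1$, is rising. Its sum is zero, because $n_0=N_0=1$ and $\mathbb E\,q_2^{m_k}=\beta_k$. By Step 1, $1-\rho^{-k}g_j$ is nondecreasing in $j$. Hence
$$\sum_{j\ge1}(N_j-n_j)\,a_2^{j-1}b_2^{k-j}\,(1-\rho^{-k}g_j)\ge0.$$
Multiplying by $z_2w_k$ gives (7).

Summing (7) and using Step 2 gives $D(B)\le0$. Thus $\tilde\pi\subseteq\pi_2$, and Lemma 7 proves sufficiency.

**Log-concave weights.** If $Z$ is the root degree under $Y_t$, then (4) says
$$F_m(t)=(w_0z)^m\,\mathbb E[w_{Z+m}/w_Z].$$
The ratio $w_{k+m}/w_k$ is nonincreasing on the support of $w$. As $t$ increases, $z$ decreases, and $Z$ increases stochastically by (3). So $F_m$ is nonincreasing.

**The example.** For $\varphi(t)=1+20t+t^3$ we have $tb(t+b)=1$. By (4),
$$1/F_1(1)=22^2\cdot\tfrac{\sqrt5-1}2>299,\qquad 1/F_1(2)=24.5^2(\sqrt6-2)<270.$$
So $F_1(2)>F_1(1)$. ∎

### 2.5 Proof of Corollary 3

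We may assume $p_2<1$. Take $\varphi(t)=(1+t)^d$ and $t=p/(1-p)$. Theorem 1 gives $\preceq$ on the $d$-ary tree.

On the $(d+1)$-regular tree only the root changes. Its word law is (1), with $w_k$ replaced by $\binom{d+1}k$ and $z_i$ replaced by
$$\hat z_i=\frac{t_i-b_i}{(1+t_i)\varphi(t_i)-(1+b_i)\varphi(b_i)}=\frac{z_i}{1+t_i+b_i}.$$
Binomial weights are log-concave, so (6) holds, and it gives $\hat z_2<\hat z_1$. The factor $\rho^{-k}$ in (2) becomes $(\hat z_1/\hat z_2)\rho^{1-k}$, which still exceeds $1$ and increases in $k$. The proofs of (3) and §2.3 therefore apply unchanged to the root word. One step of the proof of Lemma 7 gives $\preceq$.

Finally, embed the smaller cluster in the larger one, and apply to both an independent Haar-distributed automorphism of the ambient tree fixing $o$. Isomorphic rooted subtrees lie in the same orbit. An invariant law is therefore determined by the law of the isomorphism class, so the resulting nested subtrees have laws $\mathcal C_{p_1}$ and $\mathcal C_{p_2}$. ∎

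## 3. Dimensions three and higher

A decreasing constraint can force a cluster to have many open edges, because the cluster must still reach infinity. We use this to find decreasing events whose probabilities grow exponentially with $p$. Comparing exponential rates in large boxes to test domination is a familiar idea; see for example [LS].

Let $Q$ be a box with $o$ in its interior, and let $K$ be the open cluster of $o$ within $Q$. This is an increasing function of $C$. Let $S$ be the set of vertices at $\ell^\infty$-distance one from $Q$, which is connected.

**Lemma 9.** Let $v_*$ be a boundary vertex of $Q$. Let $\mathcal D$ be a family of subgraphs of $Q$ containing no other boundary vertex, and put $E=\{K\in\mathcal D,\ v_*\in K\}$. For bond or site percolation with $d\ge2$ and $p>p_c$,
$$p^{|S|}\,\mathbb P_p(E)\le\mathcal C_p(K\in\mathcal D)\le p^{-2|S|}\,\mathbb P_p(E).$$

*Proof.* Let $A$ be the event that $S$ is connected to infinity outside $Q$. It is independent of $E$. Put $\theta=\mathbb P_p(|C|=\infty)$. Opening a spanning tree of $S$ and a shortest path from $o$ to $S$, Harris's inequality gives
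$$p^{2|S|}\,\mathbb P_p(A)\le\theta\le\mathbb P_p(A).$$
The event $\{K\in\mathcal D,\ |C|=\infty\}$ is contained in $E\cap A$, which gives the upper bound. It occurs if $E\cap A$ occurs and a spanning tree of $S$ is open together with its link to $v_*$. Harris's inequality then gives the lower bound. ∎

If $\mathcal D$ is closed under taking subgraphs, then $\mathcal C_{p_1}\subseteq\mathcal C_{p_2}$ requires
$$\mathcal C_{p_2}(K\in\mathcal D)\le\mathcal C_{p_1}(K\in\mathcal D). \tag{8}$$

### Proof of Theorem 5(a)

Take a snake path from $o$ through all vertices of $\{0,\dots,n-1\}^d$, ending at a corner. Extend it by one step to a boundary vertex $v_*$ of $Q=[-1,n]^d$. Let $\mathcal D$ consist of the subgraphs of the resulting path $\gamma$.

The event $E$ says that $\gamma$ is open and every other edge of $Q$ touching it is closed. By Lemma 9,
$$\mathcal C_p(K\in\mathcal D)=\big(p(1-p)^{d-1}\big)^{n^d}e^{O(n^{d-1})}.$$
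The base is strictly increasing on $(0,1/d]$, so (8) fails for large $n$. ∎

### Proof of Theorem 5(b)

We construct an induced path that fills half of a box. Let $n$ be even. List the $N=n^{d-1}/2$ points of $\{1,\dots,n\}^{d-1}$ with even coordinate sum as $y^1,\dots,y^N$, in order of nonincreasing first coordinate. Call the $d$th coordinate the height.

1. Take the vertical columns $\{y^i\}\times[-2i,\ell+2i]$.
2. From both ends of each column, draw a segment in the positive first coordinate direction up to the hyperplane $x_1=n+2$.
3. Using shortest paths in that hyperplane, join the top segments of columns $i,i+1$ for odd $i<N$, and their bottom segments for even $i<N$.

The result is an induced path. Distinct columns are nonadjacent by parity. A segment leads away from all longer columns, and is separated in height by at least two from all shorter columns and all other segments. Distinct joining paths are also separated in height by at least two.

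Translate one endpoint to $o$. Let $Q$ be the smallest box containing the path in its interior, and extend the other endpoint one step in the first coordinate direction to $v_*$. Call this path $\gamma$, its length $L$, and its family of subgraphs $\mathcal D$.

Let $\ell\to\infty$ and then $n\to\infty$. Then $L\sim N\ell$, $|Q|\sim2L$ and $|S|=o(L)$. Also $\gamma$ has $L+o(L)$ neighbours in $Q\setminus\gamma$. The event $E$ says that $\gamma$ is open and these neighbours are closed. Therefore
$$\mathcal C_p(K\in\mathcal D)=\big(p(1-p)\big)^{L+o(L)}, \tag{9}$$
which contradicts (8) when $p_1<p_2\le1/2$. ∎

### Proof of Theorem 5(c)

Let $A_L$ be the event that the ball of radius $L$ about $o$, in the graph metric of $C$, has at most $L+1$ vertices. This event is decreasing for $\preceq$. By (9), $\mathcal C_{1/2}(A_L)\ge4^{-L-o(L)}$ along a sequence of values of $L$. It suffices to prove that, for large $d$,
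$$\mathbb P_{1/10}(A_L,\ |C|=\infty)\le2\,(0.24)^L. \tag{10}$$

On this event the ball is a path $o=\gamma_0,\dots,\gamma_L$. Let $R_i$ consist of $\gamma_0,\dots,\gamma_i$ and all their lattice neighbours, with $R_{-1}=\{o\}$. Put $k_i=|R_i\setminus R_{i-1}|$. For $i<L$, the only open vertex of $R_i\setminus R_{i-1}$ is $\gamma_{i+1}$. So a given path has probability at most
$$\prod_{i<L}\tfrac19\,(0.9)^{k_i}. \tag{11}$$

Call a vertex of $R_i\setminus R_{i-1}$ *cheap* if it has at most $T=1400$ neighbours outside $R_i$. Let $c_i$ be the number of these vertices. Let $W$ be the set of all cheap vertices with $i<L$, and put $R=R_{L-1}$.

No two vertices of the same set $R_i\setminus R_{i-1}$ are adjacent. Charge each edge inside $W$ to its earlier endpoint, and each edge from $W$ to $R^c$ to its endpoint in $W$. Each vertex receives at most $T$ charges. Counting edges between $W$ and $R\setminus W$ gives
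$$(2d-2T)|W|\le2d\,(|R|-|W|).$$
For $d\ge13T$ this implies
$$\sum_{i<L}c_i\le0.52\Big(1+\sum_{i<L}k_i\Big).$$

Now use $0.9<e^{-0.105}$, $0.18\cdot0.52+0.01<0.105$ and $k_L\le k_0=2d$. These show that (11) is at most
$$2\prod_{i<L}\tfrac19\exp\Big(-0.18\,c_i-\frac{k_i+k_{i+1}}{200}\Big).$$
The vertices $\gamma_0,\dots,\gamma_i$ determine $c_i$ and $k_i$. If $\gamma_{i+1}$ is not cheap, then $k_{i+1}>T$. So the sum of the $i$th factor over all choices of $\gamma_{i+1}$ is at most
$$\tfrac19\Big(c_ie^{-0.18c_i}+k_ie^{-k_i/200}e^{-7}\Big)\le\frac1{9e}\Big(\frac1{0.18}+200e^{-7}\Big)<0.24.$$
Summing successively over $\gamma_L,\dots,\gamma_1$ proves (10). ∎

## 4. The square lattice

On $\mathbb Z^2$, the snake path has weight $p(1-p)$ per vertex, which is stationary exactly at $p_c=1/2$. We break this tie by letting two strands of the cluster share a strip of width four.

### 4.1 The event

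Take the *rows* $\{0,\dots,n+1\}\times\{5j\}$ for $0\le j\le n$, and the *blocks* $\{1,\dots,n\}\times\{5j-4,\dots,5j-1\}$ for $1\le j\le n$. Each comes with all its internal edges. For odd $j$, add three *links*:

- $(n+1,5j-5)\to(n+1,5j-4)\to(n,5j-4)$;
- $(1,5j-4)\to(0,5j-4)\to\cdots\to(0,5j-1)\to(1,5j-1)$;
- $(n,5j-1)\to(n+1,5j-1)\to(n+1,5j)$.

For even $j$, use the left–right mirror images of these links. Finally, link the free end of the last row to an adjacent boundary vertex $v_*$ of $Q=[-1,n+2]\times[-1,5n+1]$. Call the resulting graph $\Gamma$.

Let $\mathcal D$ consist of the subgraphs of $\Gamma$ that contain no path, within any one block, from a lower corner to an upper corner. This family is closed under taking subgraphs.

Call a block *good* if, using its own open edges, its two lower corners are connected, its two upper corners are connected, and these two components are distinct.

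Each block meets the rest of $\Gamma$ only at its corners. So a path from $o$ to $v_*$ in a member of $\mathcal D$ must traverse every row and link, and must cross each block once between its lower corners and once between its upper corners. The event $E$ of Lemma 9 therefore occurs exactly when:

- all rows and links are open;
- every block is good;
- all edges of $Q$ outside $\Gamma$ that touch $K$ are closed.

The first condition opens $n^2+O(n)$ edges. The last closes the $2n^2$ vertical edges between blocks and rows, and involves only $O(n)$ other edges. If $g_n(p)$ is the probability that a block is good, Lemma 9 gives
$$\mathcal C_p(K\in\mathcal D)=\big(p(1-p)^2\big)^{n^2}g_n(p)^n\,e^{O(n)}. \tag{12}$$
The event is local, so the bounds of Lemma 9 pass to the limit $p\downarrow1/2$. Thus (12) also holds at $p=1/2$.

### 4.2 The transfer matrix

Reveal a block column by column. Keep only configurations in which its two left corners are connected to the current column but not to each other.

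Record the current column from bottom to top. Write A or B for a vertex connected to the lower or upper left corner, respectively. Among the other vertices, write cc for a connected pair, and ∘ for a vertex connected to no other vertex of the column. Planarity leaves 20 states. Identifying states under top–bottom reflection, which exchanges A and B, leaves the 12 classes below.

Put $x=(1-p)/p$, $y=p/(1-p)$, $X=1+x$ and $Y=1+y$. Adding four horizontal edges acts by the matrix $p^4H(x)$, each closed edge having weight $x$. Adding the three vertical edges of the new column acts by $(1-p)^3V(y)$, each open edge having weight $y$. In the table, $[i]$ is the $i$th unit row vector.

| $i$ | State | Row $i$ of $H(x)$ | Row $i$ of $V(y)$ |
|---|---|---|---|
| 1 | ∘∘AB | $X^2[1]$ | $[1]+y([5]+[10])+y^2[8]$ |
| 2 | ∘A∘B | $X^2[2]$ | $[2]+y([5]+[6]+[7])+y^2([8]+[9])$ |
| 3 | ∘AB∘ | $X^2[3]$ | $[3]+2y[6]+y^2[9]$ |
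| 4 | A∘∘B | $X^2[4]$ | $[4]+y(2[7]+[12])+y^2(2[8]+[9])$ |
| 5 | ∘AAB | $X([5]+x[1]+x[2])$ | $Y([5]+y[8])$ |
| 6 | ∘ABB | $X([6]+x[2]+x[3])$ | $Y([6]+y[9])$ |
| 7 | AA∘B | $X([7]+x[2]+x[4])$ | $Y([7]+y[8]+y[9])$ |
| 8 | AAAB | $[8]+x([5]+[7]+[11])+x^2([1]+[2]+[4])$ | $Y^2[8]$ |
| 9 | AABB | $[9]+2x([6]+[7])+x^2(2[2]+[3]+[4])$ | $Y^2[9]$ |
| 10 | ccAB | $[10]+(X^2-1)[1]$ | $Y([10]+y[8])$ |
| 11 | A∘AB | $X([11]+x[1]+x[4])$ | $[11]+(Y^2-1)[8]$ |
| 12 | AccB | $[12]+(X^2-1)[4]$ | $Y([12]+2y[8])$ |

Let $s=\log\frac p{1-p}$ and $M(s)=H(e^{-s})V(e^s)$. Row 8 and column 8 of $M(s)^2$ are positive, as the values at $s=0$ in §4.3 show. So $M(s)$ is primitive, and its Perron eigenvalue $\Lambda(s)$ is analytic.

The exploration starts in state 4, before the vertical edges of the first column are added. The block is good exactly when the final state begins with A and ends with B. Hence
$$g_n(p)=\big(p^4(1-p)^3\Lambda(s)\big)^ne^{O(1)},$$
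and (12) becomes
$$\mathcal C_p(K\in\mathcal D)=f(p)^{n^2}e^{O(n)},\qquad f(p)=\big(p(1-p)\big)^5\Lambda(s).$$
If $\Lambda'(0)>0$, then $f$ is strictly increasing near $1/2$. In that case (8) fails for large $n$, which proves Theorem 4.

### 4.3 Proof that $\Lambda'(0)>0$

Write $H,V,H',V'$ for the matrices $H(x),V(y)$ and their derivatives at $x=y=1$, and put $M=HV$. All of them have nonnegative integer entries. If $a^*$ and $r^*$ are positive left and right Perron vectors of $M$, then
$$\Lambda'(0)=\frac{a^*HV'r^*-a^*H'Vr^*}{a^*r^*}. \tag{13}$$
We certify the sign using integer approximations to these vectors and the following error bound.

**Lemma 10.** Let $N$ be a primitive nonnegative matrix, and let $r>0$ satisfy $\lambda r\le Nr\le(1+\eta)\lambda r$. Suppose that for some index $j_0$ and some $\delta>0$ we have $N_{ij_0}r_{j_0}\ge\delta(Nr)_i$ for all $i$. Then the right Perron vector can be scaled so that $(1-\eta/\delta)\,r\le r^*\le r$.

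*Proof.* Put $h_i=r_i^*/r_i$, scaled to have maximum $1$. The matrix $P_{ij}=N_{ij}r_j/(Nr)_i$ is stochastic and has a column bounded below by $\delta$. So $\operatorname{osc}(Ph)\le(1-\delta)\operatorname{osc}h$, where $\operatorname{osc}=\max-\min$.

The Perron eigenvalue $\lambda^*$ lies in $[\lambda,(1+\eta)\lambda]$. We have $h_i=c_i(Ph)_i$, where the numbers $c_i=(Nr)_i/(\lambda^*r_i)$ lie in an interval of length at most $\eta$ containing $1$. Thus $\operatorname{osc}h\le\eta+(1-\delta)\operatorname{osc}h$. ∎

Define a row vector $a$ and a column vector $r$ by the table below. The last three columns are exact products.

| $i$ | $a$ | $r$ | $aH$ | $V'r$ | $H'Vr$ |
|---|---:|---:|---:|---:|---:|
| 1 | 12541417 | 5965676 | 434959370 | 69543377 | 206900608 |
| 2 | 34590804 | 16454085 | 1199672614 | 187444124 | 570657892 |
| 3 | 10577665 | 10063126 | 366852851 | 114638630 | 349007684 |
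| 4 | 22415196 | 21324833 | 777400177 | 248588892 | 739584352 |
| 5 | 66313891 | 15772030 | 332627782 | 87123733 | 662280737 |
| 6 | 83541717 | 19869480 | 482000948 | 132218985 | 804387812 |
| 7 | 123340334 | 29335142 | 761598182 | 213036350 | 1163819439 |
| 8 | 200000000 | 23783901 | 200000000 | 95135604 | 1109019481 |
| 9 | 157458757 | 37449835 | 157458757 | 149799340 | 1706506682 |
| 10 | 13308902 | 6203545 | 13308902 | 77555248 | 206900608 |
| 11 | 6119607 | 18846734 | 212239214 | 95135604 | 800062157 |
| 12 | 23786918 | 19883334 | 23786918 | 162586740 | 739584352 |

Integer multiplication shows that all 24 ratios $(aM)_i/a_i$ and $(Mr)_i/r_i$ lie in
$$[34.681835,\ 34.681839].$$
The corresponding ratios for $M^2$ are therefore below $1203$, and they differ by a factor of at most $1+\eta$, where $\eta=2.4\cdot10^{-7}$.

Column 8 and row 8 of $M^2$ are, respectively,
$$(128,188,48,304,250,158,378,384,386,136,330,308),$$
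$$(32,47,6,38,125,79,189,384,193,34,17,40).$$
For every $i$ they satisfy
$$(M^2)_{i8}\,r_8\ge0.09\cdot1203\,r_i,\qquad a_8\,(M^2)_{8i}\ge0.09\cdot1203\,a_i,$$
the closest case being $i=3$. Apply Lemma 10 to $M^2$ and its transpose, with $\delta=0.09$. After scaling,
$$(1-3\cdot10^{-6})\,a\le a^*\le a,\qquad(1-3\cdot10^{-6})\,r\le r^*\le r.$$

Taking scalar products in the table gives
$$aHV'r>8.1309\cdot10^{17},\qquad aH'Vr<8.1302\cdot10^{17}.$$
Since the matrices are nonnegative,
$$a^*HV'r^*>(1-3\cdot10^{-6})^2\cdot8.1309\cdot10^{17}>8.1308\cdot10^{17}>a^*H'Vr^*.$$
By (13), $\Lambda'(0)>0$. This completes the proof of Theorem 4. ∎
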